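\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sV}{\mathscr{V}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Canonically polarized families and Nakano vanishing]{Canonically
  polarized families over compact bases and Nakano vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider a smooth projective morphism $f: X \to Y$ of smooth complex
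varieties whose fibers are connected and have ample canonical bundle. It
induces a morphism $\mu: Y \to \mathfrak M$ to the coarse moduli scheme
\cite{Vie95}. The variation $\Var(f)$ is the dimension of the image of $\mu$,
and $f$ is called isotrivial if its fibers are all isomorphic. For projective
$Y$, Kebekus and Kov\'acs \cite{KK08} bounded the variation in terms of the
Kodaira dimension of $Y$. Their argument rests on a deep theorem of Viehweg
and Zuo \cite[Thm.~1.4]{VZ02}, which provides a positive subsheaf of some
$\Sym^m \Omega^1_Y$. This note obtains the same bound without that theorem,
by applying Nakano vanishing to the part of $X$ that lies over a single curve.

The bound is stated under two hypotheses from minimal model theory. Both are
classical theorems in dimension at most three.

\begin{conjecture}[Good minimal models for $\kappa=0$]\label{conj:1}
  Every projective manifold $Y$ of Kodaira dimension zero admits a birational
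  map $\lambda: Y \dashrightarrow Y_\lambda$ to a $\mathbb Q$-factorial
  terminal projective variety whose canonical class is torsion.
\end{conjecture}

\begin{conjecture}[Uniruledness for $\kappa=-\infty$]\label{conj:2}
  Every projective manifold of Kodaira dimension $-\infty$ is uniruled.
\end{conjecture}

\begin{thm}[{Kebekus--Kov\'acs, \cite[Thm.~1.4]{KK08}}]\label{thm:main}
  Let $f: X \to Y$ be a smooth family of canonically polarized varieties over
  a projective manifold, and suppose that Conjectures~\ref{conj:1} and
  \ref{conj:2} are true in dimensions up to $\dim Y$. Then
  \begin{enumerate}
  \item $\Var(f) < \dim Y$ if $\kappa(Y) = -\infty$, and
  \item $\Var(f) \leq \kappa(Y)$ if $\kappa(Y) \geq 0$.
  \end{enumerate}
\end{thm}

All cases will be deduced from one unconditional statement.

\begin{prop}\label{prop:key}
  Let $f: X \to U$ be a smooth family of canonically polarized varieties over
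  a quasi-projective manifold, and $C \subset U$ a smooth connected projective
  curve. If $\Omega^1_U|_C$ is semistable of degree zero, then $f$ is
  isotrivial over $C$.
\end{prop}

When $U = C$ is an elliptic curve, this is contained in the work of Migliorini
\cite{Mig95} and Kov\'acs \cite{Kov96}, which Kov\'acs extended to bases with
birationally nef tangent bundle \cite{Kov97}. The chain of connecting
homomorphisms used below is modeled on that of \cite{Kov96}, and its maps are
the iterated Kodaira--Spencer maps that also appear in \cite{VZ02}. What is
added here is the observation that one may apply the vanishing theorem on
$f^{-1}(C)$ while keeping $\Omega^1_U|_C$, rather than $\Omega^1_C$, as
coefficients. The genus of $C$ then plays no role. The division into three
cases, and the use of Miyaoka's theorem and of the Iitaka fibration, are taken
from \cite{KK08}.

\begin{rem}
  The conclusion of Theorem~\ref{thm:main} is now known without the two
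  conjectures: see \cite{Pat12, CP15} for maximal variation and \cite{Taj16}
  in general. Those proofs start from the Viehweg--Zuo sheaf and add further
  tools. The sheaf itself is constructed from cyclic covers and degenerating
  variations of Hodge structure \cite{VZ02}, from Hodge modules \cite{PS17},
  or from the curvature of higher direct images \cite{BPW}. Assertion (2)
  would also follow by combining the general inequalities for Kodaira
  dimensions announced in \cite{OAI26}.

  We prove Theorem~\ref{thm:main} with its original hypotheses, and use none
  of these results. The proof of Proposition~\ref{prop:key}, including both of
  its lemmas, is written out in full, starting from the Bochner--Kodaira--Nakano
  identity and the theorems of Narasimhan--Seshadri and Aubin--Yau.
\end{rem}

\section{Proof of Theorem~\ref*{thm:main}}

\subsection{Isotriviality along a curve}

We need two well-known lemmas. The first is a consequence of Koll\'ar's
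positivity theorem \cite{Kol87}, and also of \cite[Thm.~1]{Sch12}. A short
direct proof is recalled in Section~\ref{sec:ample}.

\begin{lem}\label{lem:ample}
  If $g: W \to C$ is a non-isotrivial smooth family of canonically polarized
  varieties over a smooth connected projective curve, then $\omega_{W/C}$ is
  ample.
\end{lem}

The second is the Akizuki--Nakano vanishing theorem, with its usual proof.
Call a vector bundle \emph{flat-filtered} if it has a filtration by
holomorphic subbundles whose successive quotients carry flat Hermitian
metrics. Pull-backs and tensor products of flat-filtered bundles are again
flat-filtered.

\begin{lem}\label{lem:nakano}
  Let $W$ be a projective manifold, $\sL$ an ample line bundle and $\sF$ a
  flat-filtered bundle on $W$. Then
  $H^q(W, \Omega^p_W \otimes \sL^{-1} \otimes \sF) = 0$ for $p+q < \dim W$.
\end{lem}

\begin{proof}
  By the long exact cohomology sequence, it suffices to treat the case where
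  $\sF$ is Hermitian flat. Give $\sL$ a metric with positive curvature form
  $\theta$, and use $\theta$ as K\"ahler form. The curvature of
  $\sL^{-1} \otimes \sF$ is then $-\theta \otimes \mathrm{id}$. On
  $(p,q)$-forms with values in this bundle, the Bochner--Kodaira--Nakano
  identity \cite[Ch.~VII, \S1]{Dem} therefore reads
  $\Delta'' = \Delta' + (\dim W - p - q)$. Since $\Delta' \geq 0$, every
  $\Delta''$-harmonic $(p,q)$-form is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
  Write $g: W \to C$ for the restriction of $f$ to $W := f^{-1}(C)$, let $n$
  be the dimension of its fibers, and set $\sE := \Omega^1_U|_C$. The
  Jordan--H\"older factors of $\sE$ are stable bundles of degree zero, and on
  a smooth projective curve such bundles are Hermitian flat
  \cite{NS65, Don83}. Thus $\sE$ is flat-filtered.

  Suppose that $g$ is not isotrivial, and set
  $\sV_q := \omega_{W/C}^{-1} \otimes g^*\sE^{\otimes q}$. Since
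  $\dim W = n+1$, Lemmas~\ref{lem:ample} and \ref{lem:nakano} give
  \begin{equation}\label{eq:van}
    H^q\bigl(W, \Omega^{n-q}_W \otimes \sV_q\bigr) = 0
    \qquad \text{for } 0 \leq q \leq n.
  \end{equation}
  Now consider the corresponding groups of relative forms,
  \[
    A_q := H^q\bigl(W, \Omega^{n-q}_{W/C} \otimes \sV_q\bigr).
  \]
  We have $A_0 = H^0(W, \sO_W) \neq 0$, whereas $A_n = H^n(W, \sV_n) = 0$ by
  \eqref{eq:van}. To reach a contradiction, it is enough to embed $A_q$ into
  $A_{q+1}$ for each $0 \leq q < n$.

  Set $p := n-q$. As $f$ is smooth, there is an exact sequence of vector
  bundles
  \[
    0 \to g^*\sE \to \Omega^1_X|_W \to \Omega^1_{W/C} \to 0.
  \]
  Let $\sG$ be the quotient of $\Omega^p_X|_W = \bigwedge^p(\Omega^1_X|_W)$ by
  the subbundle spanned by wedge products with at least two factors in
  $g^*\sE$. It sits in the standard exact sequence
  \begin{equation}\label{eq:seq}
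    0 \to \Omega^{p-1}_{W/C} \otimes g^*\sE \to \sG
    \xrightarrow{\ \pi\ } \Omega^p_{W/C} \to 0.
  \end{equation}
  The natural map $\Omega^1_X|_W \to \Omega^1_W$ sends $g^*\sE$ into the line
  bundle $g^*\Omega^1_C$. Its $p$-th exterior power therefore kills every
  product with two factors in $g^*\sE$. Hence $\pi$ factors as
  \[
    \sG \to \Omega^p_W \to \Omega^p_{W/C}.
  \]
  Tensoring \eqref{eq:seq} with $\sV_q$ and taking cohomology, we obtain an
  exact sequence
  \[
    H^q(W, \sG \otimes \sV_q) \to A_q \to A_{q+1}.
  \]
  The first arrow factors through the group in \eqref{eq:van}, so it is zero.
  The second arrow is thus injective, as required.
\end{proof}

We now return to the setting of Theorem~\ref{thm:main}.

\subsection{The case where $\boldsymbol{\kappa(Y)=-\infty}$}

By Conjecture~\ref{conj:2}, a general point of $Y$ lies on a rational curve
$R$. Choose a surjection from an elliptic curve $C$ onto $R$, and pull the
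family back to $C$. Since $\Omega^1_C$ is trivial, Proposition~\ref{prop:key}
applies with $U = C$ and shows that $\mu$ contracts $R$. Consequently $\mu$ is
not generically finite, that is, $\Var(f) < \dim Y$.

\subsection{The case where $\boldsymbol{\kappa(Y)=0}$}\label{ssec:zero}

We show that $\mu$ is constant, and may assume that $d := \dim Y \geq 1$. Take
$\lambda: Y \dashrightarrow Y_\lambda$ from Conjecture~\ref{conj:1}. Let
$U \subset Y_\lambda$ be the set of smooth points at which $\lambda^{-1}$ is
defined. Its complement has codimension at least two, because $Y_\lambda$ is
normal and $Y$ is projective. Pull the family back to $U$, and let
$\mu_U = \mu \circ \lambda^{-1}$ be its moduli map.

Miyaoka's theorem \cite[Cor.~8.6]{Miy87} says the following. If a normal
projective variety of dimension $d$ is not uniruled, and $C$ is the
intersection of $d-1$ general members of a sufficiently high multiple of an
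ample linear system, then the restriction of the cotangent sheaf to $C$ has no
quotient bundle of negative degree. This applies to $Y_\lambda$, which is not
uniruled since $\kappa(Y) = 0$. The curve $C$ is smooth, connected and
contained in $U$, and
\[
  \deg \Omega^1_U|_C = K_{Y_\lambda} \cdot C = 0.
\]
Hence $\Omega^1_U|_C$ is semistable of degree zero, and $\mu_U$ is constant on
$C$ by Proposition~\ref{prop:key}. The pairs of points that lie on a common
general complete intersection curve are dense in $U \times U$. It follows that
$\mu_U$ is constant, and so is $\mu$.

\subsection{The case where $\boldsymbol{\kappa(Y)>0}$}

Neither $\kappa(Y)$ nor $\Var(f)$ changes when the family is pulled back to a
smooth projective modification of $Y$. We may thus suppose that the Iitaka
fibration is a morphism $Y \to Z$. Its very general fiber is a projective
manifold of dimension $\dim Y - \kappa(Y)$ and of Kodaira dimension zero
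\cite[Thm.~11.8]{Iit82}. By Section~\ref{ssec:zero}, $\mu$ contracts each such
fiber. Their union is dense in $Y$, so the general fiber of $\mu$ has dimension
at least $\dim Y - \kappa(Y)$. This gives $\Var(f) \leq \kappa(Y)$, and
Theorem~\ref{thm:main} is proved. \qed

\section{Ampleness of the relative canonical bundle}\label{sec:ample}

For completeness, we prove Lemma~\ref{lem:ample}. The argument is
Schumacher's \cite{Sch12}, followed by the Nakai--Moishezon criterion.

By the theorem of Aubin and Yau \cite{Aub78, Yau78}, each fiber of $g$ has a
unique K\"ahler metric $h$ with $\mathrm{Ric}(h) = -h$. By the implicit
function theorem, these metrics vary smoothly with the fiber. Take local
coordinates $(t, z_1, \dots, z_n)$ on $W$, where $t$ is a coordinate on $C$,
and set $\varphi := \log\det(h_{a\bar b})$. The forms
$\sqrt{-1}\,\partial\bar\partial\varphi$ glue to a form $\rho$ on $W$ that
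represents $2\pi c_1(\omega_{W/C})$. Writing partial derivatives of $\varphi$
as subscripts, the Einstein condition says that
$\varphi_{a\bar b} = h_{a\bar b}$. In particular, $\rho$ is positive on the
fibers, and
\begin{equation}\label{eq:KE}
  \varphi = \log\det(\varphi_{a\bar b}).
\end{equation}

Let $v = \partial_t + \sum v^a \partial_a$ be the lift of $\partial_t$ that is
$\rho$-orthogonal to the fibers, and let $c$ be the value of the Hermitian form
$\rho$ on $(v,v)$. Neither depends on the choice of the $z_a$. Explicitly,
\[
  \varphi_{t\bar b} + \sum_a v^a \varphi_{a\bar b} = 0
  \qquad\text{and}\qquad
  c = \varphi_{t\bar t} - \sum_{a,b} \varphi_{a\bar b}\, v^a \overline{v^b}.
\]
Fix a point of $W$. After a linear change of coordinates that preserves $t$, we
have $\varphi_{a\bar b} = \delta_{ab}$ and $v^a = 0$ at that point. There,
differentiating the first relation gives
$\partial_a v^b = -\varphi_{ta\bar b}$. Applying
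$\partial_t\partial_{\bar t}$ to \eqref{eq:KE}, and the fiberwise Laplacian
$\Delta = \sum h^{\bar b a}\partial_a\partial_{\bar b}$ to the second
relation, we find at the chosen point
\begin{align*}
  c = \varphi_{t\bar t} &= \sum_a \varphi_{t\bar t a\bar a}
      - \sum_{a,b} |\varphi_{ta\bar b}|^2, \\
  \Delta c &= \sum_a \varphi_{t\bar t a\bar a}
      - \sum_{a,b} |\partial_a v^b|^2 - \sum_{a,b} |\partial_{\bar a} v^b|^2.
\end{align*}
Subtracting, we obtain on every fiber the identity
\begin{equation}\label{eq:schumacher}
  c - \Delta c = |\bar\partial v|^2,
\end{equation}
where $\bar\partial$ is taken along the fiber. Evaluating
\eqref{eq:schumacher} at a minimum of $c$ on each fiber shows that $c \geq 0$,
so $\rho$ is semipositive on $W$. By the strong maximum principle, on each
fiber $c$ is either everywhere positive or identically zero.

Suppose that $c$ vanishes on all fibers. Then $v$ is holomorphic along the
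fibers by \eqref{eq:schumacher}, and the flows of its real and imaginary parts
identify nearby fibers biholomorphically. This is impossible, since $g$ is not
isotrivial. There is thus a fiber $W_0$ on which $c > 0$, and $\rho$ is
positive definite in a neighborhood of $W_0$.

An irreducible subvariety $V \subset W$ of positive dimension either lies in a
fiber, or maps onto $C$ and meets $W_0$. In both cases
$\int_V \rho^{\dim V} > 0$. By the Nakai--Moishezon criterion, $\omega_{W/C}$
is ample. \qed

\end{document}
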